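\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{dfn}{Definition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{corollary}[dfn]{Corollary}
\newtheorem{prob}[dfn]{Problem}

\def\ex{\mathrm{ex}}
\def\E{\mathbb{E}}

\begin{document}
\title{An improved Moore bound for irregular graphs of odd girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best general upper bound on the number of edges in a graph of girth at least $2k+1$ is the Moore bound for irregular graphs of Alon, Hoory and Linial.
We strengthen it by a term that is linear in the mean absolute deviation of the degrees, with a constant that does not depend on the girth.
It follows that for every $k\geq 2$, the Moore bound on $\ex(n,\{C_3,\dots,C_{2k}\})$ can be lowered by a term of order $n$, outside a set of integers $n$ of arbitrarily small density.
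For girth five we obtain
$\ex(n,\{C_3,C_4\})\leq \frac12n^{3/2}-\frac12\theta(1-\theta)n+O(n^{3/4})$, where $\theta$ is the fractional part of $\sqrt n$.
\end{abstract}

\section{Introduction}
We write $\ex(n,\mathcal F)$ for the largest size of a graph on $n$ vertices with no subgraph isomorphic to a member of the family $\mathcal F$.
This note concerns the case in which $\mathcal F$ consists of all short cycles.
The first instance is $\ex(n,\{C_3,C_4\})$, which goes back to work of Erd\H{o}s \cite{E38} from 1938.

The lower bounds for this function have changed considerably in recent years.
Let $z(n,C_4)=(1+o(1))(n/2)^{3/2}$ be the largest size of a bipartite $C_4$-free graph on $n$ vertices.
Erd\H{o}s \cite{E75} (see also \cite{ES}) conjectured that $\ex(n,\{C_3,C_4\})$ is asymptotic to $z(n,C_4)$.
Ma and Yang \cite{MY} proved that the difference between the two is $\Omega(n^{5/4})$.
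A counterexample to the conjecture was then announced by Howe, Huffman, Kohlmeyer and Kruer \cite{HHKK}.
Nagy \cite{N} showed that the ratio exceeds $1.00078$ for all large $n$, confirming a conjecture of Allen, Keevash, Sudakov and Verstra\"ete \cite{AKSV}.

Much less is known in the other direction. Counting paths of length at most two gives
\begin{equation}\label{equ:GKL}
\ex(n,\{C_3,C_4\})\leq \tfrac12 n\sqrt{n-1}
\end{equation}
(see \cite{GKL}), and we know of no previous improvement of \eqref{equ:GKL} by a term of order $n$.
The situation is similar for larger girth. For $k\geq 2$ and real $x\geq 2$, define
\begin{equation}\label{equ:M}
M_k(x)=1+x\sum_{j=0}^{k-1}(x-1)^j=\sum_{j=0}^{k}(x-1)^j+\sum_{j=0}^{k-1}(x-1)^j .
\end{equation}
Alon, Hoory and Linial \cite{AHL} proved that a graph of girth at least $2k+1$ and average degree $d\geq2$ has at least $M_k(d)$ vertices.
Hence, if $m_k(n)$ denotes the solution $m\geq 2$ of $M_k(m)=n$, then
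\begin{equation}\label{equ:AHL}
\ex(n,\{C_3,\dots,C_{2k}\})\leq \tfrac12\, n\, m_k(n)=\tfrac12 n^{1+1/k}+\left(\tfrac12-\tfrac1k\right)n+o(n).
\end{equation}
For $k=2$ this is \eqref{equ:GKL}. We consider the following question.

\begin{prob}\label{prob}
By how much can the upper bounds \eqref{equ:GKL} and \eqref{equ:AHL} be improved?
\end{prob}

When $m_k(n)$ is not an integer, a graph close to the bound \eqref{equ:AHL} cannot be regular, so it is natural to ask what irregularity costs.
The convexity argument of \cite{AHL} already takes this into account.
If the degrees lie close to $d$ and have variance $\sigma^2$, it gains a factor of about $1+k\sigma^2/(2d^2)$ in the number of vertices.
For a graph with two consecutive degrees, this improves \eqref{equ:AHL} by only $O(n^{1-1/k})$ edges.
Our main result shows that the true cost is of order at least $1/d$ rather than $1/d^2$.

\begin{thm}\label{thm:main}
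Let $k\geq 2$, and let $G$ be an $n$-vertex graph of girth at least $2k+1$ and average degree $d\geq 1001$.
Put $D=\frac1n\sum_{v\in V(G)}|d(v)-d|$. Then
$$n\geq M_k(d)\left(1+\frac{D}{250\,d}\right).$$
\end{thm}

The constants are the same for all $k$, and we have not tried to optimize them.
The theorem can be read as a stability statement.
If $n\leq(1+\varepsilon/d)M_k(d)$, then $D\leq 250\varepsilon$, and so all but at most $500\varepsilon n$ vertices of $G$ have one and the same degree.
Since degrees are integers, we also obtain the following answer to Problem~\ref{prob} at the linear order.
Here $\|x\|$ is the distance from $x$ to the nearest integer.

\begin{corollary}\label{coro}
For every $k\geq 2$ and all sufficiently large $n$,
$$\ex(n,\{C_3,\dots,C_{2k}\})\leq \frac12\, n\, m_k(n)-\frac{\|m_k(n)\|}{600k}\,n .$$
\end{corollary}

We have $m_k(n)=n^{1/k}+1-2/k+o(1)$, which is equidistributed modulo one.
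So for $0<\varepsilon<1/2$, the saving is at least $\varepsilon n/(600k)$ for all $n$ outside a set of density $2\varepsilon$.
For girth five, a separate argument gives much better constants.

\begin{thm}\label{thm:five}
Write $\sqrt n=K+\theta$, where $K$ is a positive integer and $0\leq\theta<1$. Then
$$\ex(n,\{C_3,C_4\})\leq \tfrac12 n^{3/2}-\tfrac12\theta(1-\theta)\,n+O(n^{3/4}).$$
If moreover $\theta\leq \frac14-\frac{2}{\sqrt K}$, then $\ex(n,\{C_3,C_4\})\leq \frac12 Kn$.
\end{thm}

Thus for a set of integers $n$ of density $1/4$, the bound $\sqrt{n-1}$ on the average degree can simply be rounded down.

These results fall short of the main open question.
They do not determine the leading constant of $\ex(n,\{C_3,C_4\})$, and they do not lower the coefficient $1/2$.
They also give no saving of linear order when $m_k(n)$ is very close to an integer.

The closest earlier work concerns $\ex(n,C_4)$.
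Ma and Yang \cite{MY2} obtained savings of linear order for that function by studying the degree deficiency in neighborhoods, and their bounds were recently improved in \cite{C4}.
Theorem~\ref{thm:five} follows this line, and the second-moment estimate in its second part is of the kind used in \cite{C4}.
The proof of Theorem~\ref{thm:main} is different.
It starts from the non-backtracking walk of \cite{AHL}, in the entropy form of Babu and Radhakrishnan \cite{BR}, and adds a telescoping identity and Pinsker's inequality.
For graphs of minimum degree $d$, Garbe \cite{G} recently improved the Moore bound by $\Omega(d)$ vertices for girth seven and by $\Omega(d^{3/5})$ vertices for girth eleven.
The gain in Theorem~\ref{thm:main} has the larger order $Dd^{k-1}$, but it vanishes for regular graphs, so the two results are complementary.

Section~2 contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{coro}, and Section~3 the proof of Theorem~\ref{thm:five}.
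In Section~4 we discuss the obstacles to stronger statements.

\section{The proofs of Theorem~\ref{thm:main} and Corollary~\ref{coro}}

All logarithms are natural, and $x_+=\max\{x,0\}$.
By \eqref{equ:M}, $M_k(x)$ is a polynomial of degree $k$ in $x-1$ with positive coefficients, and $M_k(x)/(x-1)$ is increasing for $x\geq 3$.
Therefore
\begin{equation}\label{equ:mono}
\frac yx\leq\frac{y-1}{x-1}\leq \frac{M_k(y)}{M_k(x)}\leq\left(\frac{y-1}{x-1}\right)^k\qquad\mbox{for } y\geq x\geq 3.
\end{equation}
Since the numbers $d(v)-d$ sum to zero, we also have
\begin{equation}\label{equ:D}
D=\frac2n\sum_v (d(v)-d)_+=\frac2n\sum_v (d-d(v))_+\leq 2d .
\end{equation}

The idea of the proof is the following.
The logarithm of the number of vertices reached in $k$ steps from a given edge is at least a sum of $k$ terms, each the average logarithmic degree at one distance from the edge.
If $G$ is close to the Moore bound, this sum is nearly the same for all edges.
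Moving one step along a walk then shows that the first term nearly equals the $(k+1)$st.
But after $k$ steps the walk is almost uniformly distributed, so the $(k+1)$st term is nearly constant, and hence so is the degree.

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
We first reduce to minimum degree at least two.
Repeatedly delete vertices of degree at most one, and let $G'$ be the graph that remains.
Let $n'=n-r$, $d'$ and $D'$ be its parameters.
Since $d>2$, the graph $G'$ is nonempty and $d'\geq d$.
Each vertex $v$ of $G'$ satisfies $(d-d_G(v))_+\leq (d'-d_{G'}(v))_+$, so \eqref{equ:D} gives $D\leq D'+2dr/n$.
If the theorem holds for $G'$, then by \eqref{equ:mono},
$$n\geq n'\left(1+\frac rn\right)\geq M_k(d)\left(1+\frac{D'}{250d}\right)\left(1+\frac rn\right)\geq M_k(d)\left(1+\frac{D}{250d}\right).$$
From now on we assume that $G$ has minimum degree at least two.

An {\it arc} is an edge with a direction, and $\bar a$ denotes the reverse of the arc $a$.
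Let $X_0,X_1,X_2,\dots$ be the non-backtracking random walk on $G$.
That is, $(X_0,X_1)$ is a uniformly random arc, and $X_{i+1}$ is chosen uniformly from $N(X_i)\setminus\{X_{i-1}\}$.
A given non-backtracking walk $v_0\dots v_\ell$ occurs as $X_0\dots X_\ell$ with probability
$$\frac1{nd}\prod_{i=1}^{\ell-1}\frac1{d(v_i)-1}.$$
In particular the walk is reversible, and every arc $(X_i,X_{i+1})$ is uniformly distributed.

For a function $f$ on arcs, let $\E f$ be its average, let $\|f\|_1=\E|f|$, and put
$$Tf(a)=\E\big[f(X_1,X_2)\mid (X_0,X_1)=a\big].$$
Then $\E Tf=\E f$ and $\|Tf\|_1\leq\|f\|_1$.
We regard a function on vertices as a function on arcs by evaluating it at the head of the arc.
Thus the vertex $v$ has weight $d(v)/(nd)$ in all averages, and $T^if(a)=\E[f(X_{i+1})\mid (X_0,X_1)=a]$.

Define $\Lambda$ by $\log\Lambda=\E\log(d(X_1)-1)$, and put
$$\psi(v)=\log\frac{d(v)-1}{\Lambda},\qquad \gamma=\log\frac{\Lambda}{d-1},\qquad \Delta=\log\frac{n}{M_k(\Lambda+1)}.$$
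Note that $\E\psi=0$. We prove three claims.

\medskip
\noindent{\bf Claim 1.} {\it We have $\gamma\geq0$, $\ \E(|\psi|-1)_+\leq 5\gamma$, and $\ D/d\leq\|\psi\|_1+2\gamma$.}
\medskip

Let $\lambda=d-1\geq 1000$ and $t_v=(d(v)-1)/\lambda\geq 1/\lambda$.
Then $d(v)=\lambda t_v+1$ and $\log t_v=\psi(v)+\gamma$.
Consider the function
$$q(t)=(\lambda t+1)\log t-(\lambda+1)(t-1).$$
It satisfies $q(1)=q'(1)=0$, and $q''(t)=(\lambda t-1)/t^2\geq 0$ for $t\geq1/\lambda$.
So $q$ is nonnegative on this range and decreasing on $[1/\lambda,1]$.
As $\sum_v(t_v-1)=0$, we get
$$\gamma=\frac1{nd}\sum_v d(v)\log t_v=\frac1{nd}\sum_v q(t_v)\geq0 .$$

Next we show that
\begin{equation}\label{equ:tail}
(\lambda t+1)|\log t|\leq 4q(t)\qquad\mbox{whenever $t\geq 1/\lambda$ and $|\log t|\geq 1$.}
\end{equation}
If $t\geq e$, then $1-1/t\leq(1-1/e)\log t$.
Hence $(\lambda+1)(t-1)\leq\frac34(\lambda t+1)\log t$, and \eqref{equ:tail} follows.
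If $1/\lambda\leq t\leq 1/e$, then $(\lambda t+1)|\log t|\leq 2\lambda t|\log t|\leq\lambda$, while
$q(t)\geq q(1/e)=\lambda(1-2/e)-1/e\geq\lambda/4$.
This proves \eqref{equ:tail}.
Summing it over the vertices with $|\log t_v|\geq1$ gives $\E(|\psi+\gamma|-1)_+\leq4\gamma$, and so $\E(|\psi|-1)_+\leq5\gamma$.

Finally, if $d(v)>d$, then $d(v)-d=\lambda(t_v-1)\leq\lambda t_v\log t_v\leq d(v)\log t_v$.
By \eqref{equ:D} and $\E\psi=0$,
$$D/d\leq 2\,\E(\psi+\gamma)_+\leq 2\,\E\psi_++2\gamma=\|\psi\|_1+2\gamma .$$
This proves Claim 1. In particular, $\Lambda\geq d-1\geq1000$.

\medskip
For $j\geq0$, let $S_j=\psi+T\psi+\dots+T^{j-1}\psi$, where $S_0=0$.

\medskip
\noindent{\bf Claim 2.} {\it We have $\Delta\geq 0$ and $\|S_k\|_1\leq 3\Delta+3\|\psi\|_1/\Lambda$.}
\medskip

Fix an arc $a=(u,v)$.
Let $N_j(a)$ be the number of non-backtracking walks of length $j$ that start at $v$ and do not go to $u$ in their first step.
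Conditioned on $(X_0,X_1)=a$, the sequence $X_1\dots X_{j+1}$ is such a walk.
By the chain rule, its entropy is
\begin{equation}\label{equ:entropy}
\sum_{i=1}^{j}\E\big[\log(d(X_i)-1)\mid (X_0,X_1)=a\big]=j\log\Lambda+S_j(a).
\end{equation}
Hence $N_j(a)\geq\Lambda^je^{S_j(a)}$.
Since the girth is at least $2k+1$, distinct non-backtracking walks of length at most $k$ from $v$ have distinct endpoints.
Splitting these walks according to whether they begin with $\bar a$, we obtain
$$n\geq\sum_{j=0}^{k}\Lambda^je^{S_j(a)}+\sum_{j=0}^{k-1}\Lambda^je^{S_j(\bar a)} .$$
Put $p_j=\Lambda^j/M_k(\Lambda+1)$, so that $p_k+2\sum_{j<k}p_j=1$ by \eqref{equ:M}.
Dividing by $M_k(\Lambda+1)$ and applying Jensen's inequality gives
$$\Delta\geq F(a):=\sum_{j=0}^{k}p_jS_j(a)+\sum_{j=0}^{k-1}p_jS_j(\bar a)\qquad\mbox{for every arc $a$.}$$
Now $\E F=0$. It follows that $\Delta\geq0$ and $\|F\|_1=2\,\E F_+\leq2\Delta$.

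For $j<k$ we have $\|S_j\|_1\leq\|S_k\|_1+(k-j)\|\psi\|_1$ and $p_j\leq\Lambda^{-(k-j)}$. Therefore
\begin{align*}
p_k\|S_k\|_1&\leq \|F\|_1+2\sum_{j<k}p_j\|S_j\|_1\\
&\leq 2\Delta+(1-p_k)\|S_k\|_1+\frac{2\Lambda}{(\Lambda-1)^2}\|\psi\|_1 .
\end{align*}
Since $1-p_k\leq 2/(\Lambda-1)\leq 2/999$, Claim 2 follows.

\medskip
\noindent{\bf Claim 3.} {\it If $\Delta\leq1/20$, then $\|\psi\|_1\leq 64\|S_k\|_1+20\gamma$.}
\medskip

Let $s(v)\in\{-1,0,1\}$ be the sign of $\psi(v)$, and let $\bar s=\frac1n\sum_vs(v)$.
The sum defining $S_k$ telescopes to give $\psi-T^k\psi=S_k-TS_k$. Hence
$$\|\psi\|_1=\E[s\psi]\leq 2\|S_k\|_1+\E[s\cdot T^k\psi].$$
By reversibility, and then by $\E\psi=0$,
$$\E[s\cdot T^k\psi]=\E[s(X_1)\psi(X_{k+1})]=\E[\psi(X_1)s(X_{k+1})]=\E[\psi\cdot(T^ks-\bar s)].$$

Let $\mu_a$ be the distribution of $X_{k+1}$ conditioned on $(X_0,X_1)=a$.
By the girth assumption, the endpoint $X_{k+1}$ determines the walk $X_1\dots X_{k+1}$ from the given vertex $X_1$.
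So by \eqref{equ:entropy}, $\mu_a$ has entropy exactly $k\log\Lambda+S_k(a)$.
Its relative entropy with respect to the uniform distribution on $V(G)$ is therefore
$$\kappa(a)=\log n-k\log\Lambda-S_k(a)=\Delta-\log p_k-S_k(a).$$
By Pinsker's inequality,
$$|T^ks(a)-\bar s|\leq\sum_{w\in V(G)}\left|\mu_a(w)-\frac1n\right|\leq\sqrt{2\kappa(a)}.$$
If $|S_k(a)|\leq1/15$, then $\kappa(a)\leq\frac1{20}+0.003+\frac1{15}<\frac18$, and so $|T^ks(a)-\bar s|\leq1/2$.
For every other arc we use $|T^ks(a)-\bar s|\leq2$ together with
$$|\psi(a)|\leq 1+(|\psi(a)|-1)_+\leq15|S_k(a)|+(|\psi(a)|-1)_+ .$$
Combining these estimates with Claim 1, we get
$$\|\psi\|_1\leq2\|S_k\|_1+\tfrac12\|\psi\|_1+30\|S_k\|_1+10\gamma,$$
which proves Claim 3.

\medskip
We can now finish the proof.
If $\Delta\leq 1/20$, then Claims 2 and 3 give
$$\|\psi\|_1\leq192\Delta+0.192\|\psi\|_1+20\gamma,$$
so $\|\psi\|_1\leq238\Delta+25\gamma$, and Claim 1 yields $D/d\leq250(\Delta+\gamma)$.
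If $\Delta>1/20$, the same inequality holds because $D/d\leq2$.
In both cases, \eqref{equ:mono} gives
$$\log\frac n{M_k(d)}=\Delta+\log\frac{M_k(\Lambda+1)}{M_k(d)}\geq\Delta+\gamma\geq\frac D{250d}.$$
The theorem follows since $e^x\geq1+x$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{coro}]
Let $m=m_k(n)$, and let $G$ be an $n$-vertex graph of girth at least $2k+1$ with average degree $d$.
We must show that $m-d\geq\|m\|/(300k)$.
We may assume that $d\geq m-1$, so that Theorem~\ref{thm:main} applies when $n$ is large. In particular $d\leq m$.

Let $g$ be the fractional part of $d$, and let $p$ be the proportion of vertices of degree greater than $\lfloor d\rfloor$.
The two expressions in \eqref{equ:D} give $D\geq2(1-g)p$ and $D\geq2g(1-p)$.
Since $p\geq g$ or $1-p\geq 1-g$, we get $D\geq2g(1-g)\geq\|d\|$.
By Theorem~\ref{thm:main} and \eqref{equ:mono},
$$1+\frac{\|d\|}{250d}\leq\frac{M_k(m)}{M_k(d)}\leq\left(1+\frac{m-d}{d-1}\right)^k= 1+(1+o(1))\frac{k(m-d)}d .$$
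Hence $\|m\|\leq\|d\|+(m-d)\leq300k(m-d)$ for large $n$, as required.
\end{proof}

\section{The proof of Theorem~\ref{thm:five}}

Both parts of the theorem come from one inequality.
It says that the vertices of degree above $K$ must have many neighbors of low degree.

\begin{proof}[\bf Proof of Theorem \ref{thm:five}]
Let $G$ be a $\{C_3,C_4\}$-free graph on $n$ vertices with average degree $K+g$, and let $\eta=K^{-1/2}$.
We may assume that $g>0$, since otherwise both bounds hold.
Put
$$y_v=d(v)-K,\qquad y_v^+=(y_v)_+,\qquad y_v^-=(-y_v)_+ .$$
Let $P=\{v:y_v\geq1\}$, and define
$$p=\frac{|P|}n,\qquad b=\frac1n\sum_vy_v^+,\qquad a=\frac1n\sum_vy_v^- .$$
Then $g=b-a$ and $b\geq p>0$.

We first claim that
\begin{equation}\label{equ:eP}
2e(G[P])\geq(p^2-2\eta p)Kn .
\end{equation}
This is trivial if $p\leq\eta$, so assume that $p>\eta$.
Let $d_P(w)=|N(w)\cap P|$ and $\sigma=\sum_wd_P(w)=\sum_{v\in P}d(v)$.
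Then $\sigma\geq K|P|\geq n$.
As $G$ is $C_4$-free, $\sum_wd_P(w)^2\leq|P|^2+\sigma$.
The function $x-x^2/n$ is decreasing for $x\geq n/2$, and $n-K^2\leq2K$. So
$$\sum_w\left(d_P(w)-\frac\sigma n\right)^2\leq|P|^2+\sigma-\frac{\sigma^2}n\leq|P|^2\,\frac{n-K^2}n+K|P|\leq3K|P| .$$
By the Cauchy--Schwarz inequality,
$$2e(G[P])=\sum_{w\in P}d_P(w)\geq\frac\sigma n|P|-\sqrt{3K}\,|P|\geq Kp^2n-2\sqrt K\,pn,$$
which is \eqref{equ:eP}.

Since $G$ has girth at least five, every vertex $v$ satisfies $\sum_{w\in N(v)}d(w)\leq n-1$.
As $n-1\leq K^2+2\theta K$, this gives
\begin{equation}\label{equ:local}
Ky_v+\sum_{w\in N(v)}y_w\leq2\theta K .
\end{equation}
Define
$$W(v)=\frac1K\sum_{w\in N(v)}y_w^-\qquad\mbox{and}\qquad R=\frac1n\sum_{v\in P}W(v).$$
We sum \eqref{equ:local} over $v\in P$ and divide by $Kn$.
Using $\sum_{v\in P}\sum_{w\in N(v)}y_w^+\geq2e(G[P])$ and \eqref{equ:eP}, we obtain
\begin{equation}\label{equ:R}
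R\geq b+p^2-2(\theta+\eta)p .
\end{equation}

A vertex $w$ with $y_w^->0$ has fewer than $K$ neighbors, so $R\leq a$. Then \eqref{equ:R} gives
\begin{equation}\label{equ:g}
g=b-a\leq2(\theta+\eta)p-p^2\leq(\theta+\eta)^2\leq\theta^2+3\eta .
\end{equation}
Hence $e(G)=\frac n2(\sqrt n-\theta+g)\leq\frac12n^{3/2}-\frac12\theta(1-\theta)n+O(n^{3/4})$.
This is the first assertion.

For the second assertion, suppose that $\theta\leq\frac14-2\eta$, which forces $K\geq64$.
We derive a contradiction from $g>0$.
By \eqref{equ:g} we have $0<g\leq p(\frac12-p)$, so $p<1/2$.
Two distinct vertices have at most one common neighbor, and $y_w^-d(w)=y_w^-(K-y_w^-)\leq K^2/4$. Therefore
$$\sum_vW(v)^2\leq\frac1{K^2}\left(\Big(\sum_wy_w^-\Big)^2+\sum_w(y_w^-)^2d(w)\right)\leq\frac{a^2n^2}{K^2}+\frac{an}4 .$$
By the Cauchy--Schwarz inequality and $a<b$,
$$R^2\leq\frac pn\sum_vW(v)^2\leq p\left(\Big(1+\frac2K\Big)b^2+\frac b4\right).$$
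Write $b=\rho p$, where $\rho\geq1$.
By \eqref{equ:R} we have $R\geq p(\rho-\frac12+p+\eta)>0$, and so
\begin{equation}\label{equ:rho}
\Big(\rho-\frac12+p+\eta\Big)^2\leq\Big(1+\frac2K\Big)p\rho^2+\frac\rho4 .
\end{equation}
The left side is at least $(\rho-\frac12)^2+(2\rho-1)p+\eta$.
Using $p<1/2$ and $\rho^2\leq2(\rho-1)^2+2$, we see that the left side of \eqref{equ:rho} minus the right side is at least
$$(\rho-1)\Big(\rho-\frac14\Big)-p(\rho-1)^2+\eta-\frac{\rho^2}K\geq\Big(\frac12-\frac2K\Big)(\rho-1)^2+\eta-\frac2K>0 .$$
This contradicts \eqref{equ:rho}. Hence $g\leq0$, that is, $e(G)\leq\frac12Kn$.
\end{proof}

\section{A remark}
We end by explaining why the form of Theorem~\ref{thm:main} is hard to improve.

For fixed $k$, a gain of larger order than $D/d$ would settle an open problem about regular graphs.
Suppose that for arbitrarily large integers $r$ there are $r$-regular graphs of girth at least $2k+1$ on $n=(1+o(1/r))M_k(r)$ vertices.
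As far as we know, this has not been ruled out for any $k\geq2$.
Fix $\varepsilon\in(0,1/2]$, and delete a matching of $\lfloor\varepsilon n/2\rfloor$ edges from such a graph.
The new graph has average degree $d=r-\varepsilon+o(1)$ and $D=2\varepsilon(1-\varepsilon)+o(1)$, while
$$n=M_k(d)\left(1+\frac{k\varepsilon+o(1)}d\right).$$
So Theorem~\ref{thm:main} would be tight up to a factor depending only on $k$.
The same regular graphs would prevent Corollary~\ref{coro} from giving a linear saving for every $n$.

The restriction to odd girth is necessary.
For every prime power $q$ there is a generalized quadrangle of order $(q-1,q+1)$ (see \cite{PT}).
Its incidence graph has girth eight and $2q^3+2q^2$ vertices, of degrees $q$ and $q+2$.
Here $d=q+1-\frac1{q+1}$ and $D=1+o(1)$.
Yet the number of vertices exceeds the Moore bound $2\sum_{j=0}^3(d-1)^j$ by a factor of only $1+O(1/d^2)$.

Finally, a superlinear saving for girth five would have to distinguish $C_4=K_{2,2}$ from $K_{2,3}$.
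The count that gives \eqref{equ:GKL} also shows that a $\{C_3,K_{2,3}\}$-free graph on $n$ vertices has average degree at most $\sqrt{2n}-\frac12$.
When $q$ is an odd power of two, the distance-regular graphs of de Caen, Mathon and Moorhouse \cite{CMM} (see also \cite{ETT}) are $\{C_3,K_{2,3}\}$-free and $(2q-1)$-regular on $n=2q^2$ vertices.
They miss that bound by only $n/4$ edges.

\end{document}
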